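\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\St}{St}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\epsilon}

\title{A Simple Approximation Scheme for Steiner Forest\\
on Planar Graphs and Graphs of Bounded Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bateni, Hajiaghayi and Marx that
\emph{Steiner forest} has a polynomial-time approximation scheme (PTAS) on
graphs of bounded genus. Each of the three difficult parts of the known
proofs is replaced. The demands are clustered by greedily removing
prize-collecting Steiner trees, with no new primal-dual analysis. The spanner
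is built without columns, bricks or a structure theorem: near each point of a
strip we buy Steiner trees only at scales comparable to the local width of
the strip. On graphs of bounded treewidth, we join two trees of an optimal
solution whenever their distance is small compared with both of their
lengths. This step ignores the tree decomposition, and it leads to a dynamic
program with a single recurrence.
\end{abstract}

\section{Introduction}

An instance of the Steiner forest problem consists of a graph $G=(V,E)$ with
nonnegative edge lengths and a set $\DD$ of vertex pairs, called
\emph{demands}. We seek a shortest subgraph that connects the two vertices of
every demand. Agrawal, Klein and Ravi~\cite{AKR95} and Goemans and
Williamson~\cite{GW95} gave $2$-approximation algorithms for general graphs.
Bateni, Hajiaghayi and Marx~\cite{BHM} obtained a PTAS for planar graphs and
graphs of bounded genus. The purpose of this paper is to simplify the proof
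of their theorem.

Their proof follows the framework of Klein~\cite{Klein08}: find a short
subgraph containing a nearly optimal solution, contract a small part of it to
bound the treewidth, and solve the remaining instance. Three parts of the
proof are substantial. The first is a primal-dual clustering procedure,
analyzed by coloring the edges with dual variables. The second is the Steiner
tree spanner of Borradaile, Klein and Mathieu~\cite{BKM09}, extended to
surfaces by Borradaile, Demaine and Tazari~\cite{BDT14}. It rests on a
structure theorem for forests in bricks, which~\cite{BHM} quotes. The third
is a PTAS for bounded treewidth, which combines a long dynamic program over
partitions with a charging argument along the tree decomposition.

Later work has mainly improved efficiency or scope. Eisenstat, Klein and
Mathieu~\cite{EKM12} obtained near-linear time on planar graphs by refining
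the clustering and the dynamic program; they keep the spanner
of~\cite{BKM09}. Feldmann and Lampis~\cite{FL24} gave a faster scheme for
bounded treewidth that calls the dynamic program of~\cite{BHM}. The
sparsifier of Pilipczuk et al.~\cite{PPSL} and the spanners of Kisfaludi-Bak
and Marx~\cite{KM26} for intersection graphs both need long structural
arguments. Le~\cite{Le26} avoids spanners for Steiner tree by a random
embedding into treewidth $O(\log n/\eps)$. At that width, however, the schemes
of~\cite{BHM,FL24} for Steiner forest no longer run in polynomial time.

\subsection{Our results and techniques}

We prove the main theorem of~\cite{BHM} in full, with a deterministic
algorithm and arbitrary nonnegative lengths.

\begin{theorem}\label{thm:main}
For every fixed $g\ge0$ and $\bar\eps>0$, Steiner forest on graphs of Euler
genus at most $g$ can be approximated within a factor $1+\bar\eps$ in
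polynomial time.
\end{theorem}

We keep Klein's framework and give new proofs of its three difficult parts.
Apart from standard algorithmic subroutines, we quote only the
Goemans--Williamson algorithms (Theorem~\ref{thm:gw}) and contraction
decomposition (Theorem~\ref{thm:dhm}). Nothing from~\cite{BHM,BKM09,BDT14} is
assumed. Throughout, $0<\eps\le1$. A routine rounding lets us build the
spanner for unit lengths only.

\begin{theorem}\label{thm:spanner}
Fix $g$ and $\eps$. Given demands $\DD$ in a graph $G$ with unit lengths and
Euler genus at most $g$, we can find in polynomial time a subgraph $H$ with
\[
\OPT_\DD(H)\le(1+\eps)^3\,\OPT_\DD(G)
\quad\text{and}\quad
\ell(H)\le f(\eps,g)\,\OPT_\DD(G).
\]
Here $\ell$ is total length, $\OPT_\DD$ is the optimal length of a solution,
and $f$ depends only on $\eps$ and $g$.
\end{theorem}

As in earlier work, we cut the surface open~\cite{Epp03,BDT14} and divide the
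resulting disk into the strips of Klein~\cite{Klein06}. Each strip lies
between a shortest path and a nearly shortest path. What is new is the
treatment of a strip. By the theorem of Borchers and Du~\cite{BD97}, whose
short proof we include, it suffices to preserve trees with a bounded number
of terminals. A tree much shorter than the local width of the strip cannot
cross it, so it can be replaced by a piece of one side. A tree much longer
than the local width can be pushed onto the shortest side. At each point only
a bounded number of scales remain, and at these we can afford to buy all
Steiner trees on a net. Buying trees on nets at many scales is familiar from
geometric banyans~\cite{RS98,BG21}, and matching the scale to the distance
from a set is the idea behind Whitney decompositions. For two terminals, the
bipartite spanner of~\cite{Klein06} plays the same role.

This construction needs a short tree through the terminals. The clustering
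theorem of~\cite{BHM} supplies such trees, and we reprove it with the same
constants.

\begin{theorem}\label{thm:break}
Given any graph $G$ and demands $\DD$, we can find in polynomial time trees
$T_1,T_2,\dots$ and a partition of $\DD$ into sets $\DD_1,\DD_2,\dots$
(possibly empty) such that
\begin{enumerate}
\item $T_i$ contains both vertices of every demand in $\DD_i$,
\item $\sum_i\ell(T_i)\le(4/\eps+2)\,\OPT_\DD(G)$, and
\item $\sum_i\OPT_{\DD_i}(G)\le(1+\eps)\,\OPT_\DD(G)$.
\end{enumerate}
\end{theorem}

We use the prizes of~\cite{BHM}, but grow the clusters one at a time, and
assign each component of the optimum to the first cluster that it meets. The
subroutine is the classical algorithm for prize-collecting Steiner tree.
Running it with scaled prizes is an idea that appears
in~\cite{ABHK11,BCEHKM11}.

\begin{theorem}\label{thm:tw}
For every fixed $w\ge1$ and $\eps$, Steiner forest on graphs of treewidth at
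most $w$ can be approximated within a factor $1+\eps$ in polynomial time.
\end{theorem}

From~\cite{BHM} we take the ideas of joining nearby trees and of classifying
terminals by an ordered list of balls. Both~\cite{BHM} and~\cite{FL24} use the
tree decomposition to pay for the joins. We list the trees by increasing
length. Then a join is needed only when it is cheap for \emph{both} trees,
and each tree pays for at most one join. We also certify connectivity by
parent pointers, which removes partitions from the dynamic program.

The simplification has a quantitative price. Our $f$ is doubly exponential in
$1/\eps$, whereas that of~\cite{BHM} is exponential in a power of $1/\eps$.
This affects the degree of the polynomial, which Theorem~\ref{thm:main}
leaves unspecified.

\section{Basic definitions}\label{sec:defs}

Graphs are undirected and may have parallel edges, and $n$ is the number of
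vertices. A \emph{solution} is any subgraph that connects every demand; we
assume that one exists. For a path $P$, its subpath between $u$ and $v$ is
$P[u,v]$. The graph $G/F$ is obtained by contracting the edges of $F$. For a
function $\phi$ on vertices, $\phi(Z)$ is its sum over the vertices of $Z$.

Let $\St_G(X)$ be the least length of a tree in $G$ containing the vertex set
$X$. For $|X|$ bounded, such a tree can be found in polynomial
time~\cite{DW71}. Borrowing a term from~\cite{RS98}, we call a subgraph $H$
an \emph{$\alpha$-banyan for $U$ in $G$} if
$\St_H(X)\le\alpha\St_G(X)$ for all $X\subseteq U$.

We use the following evident \emph{replacement rule}. Split a tree containing
$X$ into edge-disjoint subtrees. Replace each subtree by a connected graph
that contains those of its vertices which lie in $X$ or in another subtree.
Then the union of the replacements is connected and contains $X$.

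A \emph{tree decomposition} of $G$ is a tree whose nodes $i$ carry bags
$B_i\subseteq V$, such that every edge lies in a bag and the nodes whose bags
contain a given vertex form a nonempty subtree. It follows that the nodes
whose bags meet a given connected subgraph also form a subtree. The
\emph{treewidth} is at most $w$ if there is a decomposition with bags of size
at most $w+1$. For fixed $w$, one can then be found in linear
time~\cite{Bod96}.

An embedding in a surface is \emph{cellular} if every face is an open disk.
The \emph{Euler genus} of the surface then equals
$2-|V|+|E|-(\text{number of faces})$. For fixed $g$, a connected graph of
Euler genus at most $g$ can be cellularly embedded in a surface of Euler
genus at most $g$ in polynomial time~\cite{Moh99}. Planar graphs are the case
$g=0$.

\section{Prize-collecting clustering}\label{sec:break}

This section proves Theorem~\ref{thm:break} from two classical algorithms.

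\begin{theorem}[Goemans and Williamson~\cite{GW95}]\label{thm:gw}
In any graph, the following can be found in polynomial time.
\begin{enumerate}
\item[(a)] Given demands $\DD$, a forest of length at most $2\,\OPT_\DD(G)$
that is a solution.
\item[(b)] Given a root $\rho$ and prizes $\phi(v)\ge0$, a tree $Y$ containing
$\rho$ such that every tree $Z$ containing $\rho$ satisfies
$\ell(Y)+2\phi(V\setminus Y)\le2\ell(Z)+2\phi(V\setminus Z)$.
\end{enumerate}
\end{theorem}

Part (b) is the Lagrangian-multiplier-preserving form of their guarantee; see
also~\cite{CRW04,ABHK11}. We rewrite it as
\begin{equation}\label{eq:gw}
2\bigl(\phi(Z)-\ell(Z)\bigr)\le2\phi(Y)-\ell(Y).
\end{equation}

\begin{lemma}\label{lem:peel}
Given a graph with prizes $\phi(v)\ge0$, we can find in polynomial time a
sequence of trees $A_1,A_2,\dots$ whose vertex sets partition $V$, with
$\sum_i\ell(A_i)\le2\phi(V)$ and the following property. If $Z$ is a connected
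subgraph and $A_i$ is the first tree that meets $Z$, then
$\phi(Z\setminus A_i)\le\ell(Z)$.
\end{lemma}

\begin{proof}
Start with a tree $A$ consisting of any one vertex. Contract $A$ into a root
of prize zero and compute the tree $Y$ of Theorem~\ref{thm:gw}(b). If
$\ell(Y)<2\phi(Y)$, add the edges of $Y$ to $A$ and repeat. Otherwise output
$A$, delete its vertices, and start again on the remaining graph.

Every addition brings in a new vertex and costs at most twice the prize that
it brings in. This bounds the running time and the total length. If $A_i$ is
the first tree to meet $Z$, then all of $Z$ was still present when $A_i$ was
output. With $A_i$ contracted, the image of $Z$ has a spanning tree that
contains the root, has prize $\phi(Z\setminus A_i)$, and has length at most
$\ell(Z)$. The right side of~\eqref{eq:gw} was at most zero at that moment, so
$\phi(Z\setminus A_i)\le\ell(Z)$.
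\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:break}]
Let $F$ be the forest of Theorem~\ref{thm:gw}(a). Each vertex $v$ of $G/F$
stands for a component $F_v$ of $F$, possibly a single vertex. Apply
Lemma~\ref{lem:peel} to $G/F$ with $\phi(v)=\ell(F_v)/\eps$. Uncontract $A_i$
to obtain $T_i$, and let $\DD_i$ consist of the demands inside $T_i$. Every
demand lies inside some $F_v$, so these sets partition $\DD$. Moreover,
$\sum_i\ell(T_i)\le(2/\eps+1)\ell(F)$. This proves the first two properties.

Let $F^*$ be an optimal solution, and view its image in $G/F$ as a spanning
subgraph. For a component $Z$ of this image, let $F^*_Z$ be the corresponding
part of $F^*$, and let $A_i$ be the first tree meeting $Z$. Give $F^*_Z$ to the
instance $\DD_i$. For each $v\in Z\setminus A_i$, give $F_v$ to the instance
whose tree contains it. The length given out for $Z$ is
\[
\ell(F^*_Z)+\eps\,\phi(Z\setminus A_i)\le(1+\eps)\,\ell(F^*_Z).
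\]
A demand inside $F_v$ with $v\in Z$ is connected both by $F_v$ and by $F^*_Z$,
and its instance receives one of the two. Hence every instance receives a
solution. Summing over $Z$ proves the third property.
\end{proof}

\section{Constructing the spanner}\label{sec:spanner}

We now prove Theorem~\ref{thm:spanner}. In this section $G$ has unit lengths
and Euler genus at most $g$. Fix a tree $T$ in $G$ with at least one edge. In
four steps we build a short banyan $H_T$ for $V(T)$. The parameters are
\[
k=2^{\lceil1/\eps\rceil}\qquad\text{and}\qquad\delta=\frac{\eps}{12(k+1)}.
\]

\paragraph{Step 1: cutting the surface open}
Discard the vertices at distance more than $\ell(T)$ from $T$. This does not
change $\St_G(X)$ for $X\subseteq V(T)$, since $\St_G(X)\le\ell(T)$. Embed the
remaining connected graph cellularly, and extend $T$ to a spanning tree by
breadth-first search from $V(T)$.

We select a subgraph $M$, starting with the whole graph. While $M$ has more
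than one face, remove from it a non-tree edge with different faces on its two
sides. Such an edge exists because a tree does not separate the surface. Each
removal merges two disks into one. When a single face is left, Euler's
formula shows that at most $g$ non-tree edges remain. Next, repeatedly remove
from $M$ the vertices of degree one outside $T$; the face remains a disk. Now
$M$ consists of $T$, at most $g$ further edges, and shortest paths from their
ends to $T$. Hence $\ell(M)\le(3g+1)\ell(T)$. In the planar case, $M=T$.

Cutting the surface along $M$ turns $G$ into a graph $G_0$ drawn in a closed
disk. The boundary is a cycle made of two copies of each edge of $M$. Push one
edge of this cycle into the interior. Then $G_0$ meets the boundary exactly in
a path $W_0$, which contains all copies of the vertices of $M$, and
$\ell(W_0)\le(6g+2)\ell(T)$.

\paragraph{Step 2: removing strips}
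This step is the strip decomposition of Klein~\cite{Klein06}. Suppose that
$G_j$ is drawn in a disk and meets its boundary exactly in a path $W_j$. A
\emph{chord} is a path $Q$ in $G_j$ that shares with $W_j$ its two ends $x,y$
and nothing else. It is a \emph{shortcut} if
$\ell(W_j[x,y])>(1+\eps)\ell(Q)$. A path $R$ between vertices $u,v$ of $W_j$
splits into chords and edges of $W_j$, so
\begin{equation}\label{eq:chord}
\ell(W_j[u,v])\le(1+\eps)\,\ell(R)\qquad\text{if $R$ contains no shortcut.}
\end{equation}

If there is a shortcut, choose one, $Q_j$, so that $P_j=W_j[x,y]$ is as short
as possible and, subject to this, $Q_j$ is as short as possible. It can be
found by computing a shortest chord for each pair $x,y$. It divides the disk
into two closed disks. The part of $G_j$ in the disk bounded by the cycle
$C_j=P_j\cup Q_j$ is the \emph{strip} $S_j$. The part in the other disk is
$G_{j+1}$, and $W_{j+1}$ is $W_j$ with $P_j$ replaced by $Q_j$. Thus
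$G_j=S_j\cup G_{j+1}$ and $S_j\cap G_{j+1}=Q_j$. The boundary path gets shorter
each time, so after $m\le\ell(W_0)$ rounds we reach a graph $G_m$ with no
shortcut.

\begin{lemma}\label{lem:strips}
The strips have the following properties.
\begin{enumerate}
\item[(a)] $Q_j$ is a shortest path in $S_j$.
\item[(b)] If a path $R$ in $S_j$ joins $u,v\in P_j$ and does not contain both
ends of $Q_j$, then $\ell(P_j[u,v])\le(1+\eps)\ell(R)$.
\item[(c)] $\sum_j\ell(C_j)\le4\ell(W_0)/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the minimality of $P_j$, every shortcut of $W_j$ inside $S_j$ has the same
ends as $Q_j$. With~\eqref{eq:chord} this gives (b). A path in $S_j$ between
these ends that is shorter than $Q_j$ would contain a shortcut
by~\eqref{eq:chord}. It would therefore be a shortcut itself, contrary to the
choice of $Q_j$. This gives (a). For (c), sum the inequalities
\[
\ell(W_j)-\ell(W_{j+1})=\ell(P_j)-\ell(Q_j)
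\ge\frac{\eps}{1+\eps}\,\ell(P_j)\ge\frac{\eps}{4}\,\ell(C_j).\qedhere
\]
\end{proof}

\paragraph{Step 3: selecting portals at every scale}
Consider one strip $S$ with boundary $C=P\cup Q$; we drop the index. The
\emph{height} of a vertex is $h(v)=\dist_S(v,Q)$. A \emph{scale} is a power of
two $r$ with $1\le r\le2\ell(C)$. For each scale, choose a maximal set of
vertices of $C$ whose pairwise distances along $C$ exceed $\delta r$, and call
them \emph{$r$-portals}. Every vertex of $C$ is within $\delta r$ of an
$r$-portal along $C$. For an $r$-portal $p$, call the pair $(r,p)$
\emph{active} if
\[
2\delta r<h(p)\le2r,
\]
and let $N(r,p)$ be the set of $r$-portals within distance $2r$ of $p$ in $S$.

\paragraph{Step 4: adding Steiner trees}
Let $H(S)$ consist of $C$ and, for every active pair $(r,p)$ and every
$Y\subseteq N(r,p)$, a shortest tree in $S$ containing $Y$. Put
\[
H_j=H(S_j)\cup\dots\cup H(S_{m-1})\cup W_m\qquad(0\le j\le m),
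\]
and let $H_T$ be the image of $H_0$ in $G$ when the cut is glued back
together.

\medskip
We first bound the length of $H_T$.

\begin{lemma}\label{lem:short}
The graph $H_T$ can be computed in polynomial time, and
$\ell(H_T)\le c(\eps)(g+1)\ell(T)$ for some function $c$.
\end{lemma}

\begin{proof}
Consider an active pair $(r,p)$ in a strip $S$, and let $x,y$ be the ends of
$Q$. Since $h(p)>0$, we have $p\in P$. By Lemma~\ref{lem:strips}(a), the members
of $N(r,p)$ on $Q$ lie on a subpath of length at most $4r$. From a member $v$
on $P$, follow a shortest path towards $p$ until it first meets $\{p,x,y\}$. By
Lemma~\ref{lem:strips}(b), $v$ is within $4r$ of one of these three vertices
along $P$. So $N(r,p)$ lies on four subpaths of $C$ of total length at most
$20r$, and
\[
|N(r,p)|\le b:=20/\delta+4.
\]
Thus Step 4 takes polynomial time. For $(r,p)$ it adds at most $2^b$ trees,
each of length at most $2br$.

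It remains to sum $r$ over the active pairs. Charge $(r,p)$ to the
$\lfloor\delta r\rfloor+1>\delta r$ consecutive vertices of $C$ that start at
$p$ and run clockwise. Adjacent vertices differ in height by at most one, so
each charged vertex $v$ satisfies $\delta r<h(v)\le3r$. In particular the run
avoids $Q$ and does not wrap around $C$. Runs of the same scale are disjoint,
by the spacing of the portals. A vertex $v$ is charged only at scales with
$h(v)/3\le r<h(v)/\delta$, and there are at most $1+\log_2(3/\delta)$ of these.
Therefore
\[
\sum_{(r,p)\text{ active}}\delta r\le\bigl(1+\log_2(3/\delta)\bigr)\,\ell(C).
\]
Hence $\ell(H(S))/\ell(C)$ is bounded by a function of $\eps$. Now apply
Lemma~\ref{lem:strips}(c) and $\ell(W_m)\le\ell(W_0)\le(6g+2)\ell(T)$.
\end{proof}

We turn to the spanning property, beginning with few terminals in one strip.

\begin{lemma}\label{lem:few}
If $X\subseteq V(C)$ and $2\le|X|\le k$, then
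$\St_{H(S)}(X)\le(1+\eps)\St_S(X)$.
\end{lemma}

\begin{proof}
Let $K$ be a shortest tree in $S$ containing $X$, and let $r$ be the scale
with $\ell(K)\le r<2\ell(K)$.

\emph{Case 1: $K$ avoids $Q$.} Then $X\subseteq P$. Let $u$ and $v$ be the first
and last vertices of $X$ on $P$. The path $P[u,v]$ contains $X$, and has length
at most $(1+\eps)\ell(K)$ by Lemma~\ref{lem:strips}(b).

\emph{Case 2: $K$ meets $Q$, and $h(z)>3\delta r$ for some $z\in X$.} Join each
vertex of $X$ to an $r$-portal by a subpath of $C$ of length at most
$\delta r$. Let $Y$ be the set of these portals, and let $p$ be the portal of
$z$. Since $3\delta r<h(z)\le r$, the pair $(r,p)$ is active. Every vertex of $Y$
is within $r+2\delta r\le2r$ of $p$. So $H(S)$ contains a shortest tree for $Y$,
whose length is at most $\ell(K)+k\delta r$. Together with the joining subpaths,
it connects $X$ with length at most $\ell(K)+2k\delta r\le(1+\eps)\ell(K)$.

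\emph{Case 3: $h(z)\le3\delta r$ for all $z\in X$.} For $z\in X$, let $z'$ be a
nearest vertex of $Q$. If $z\ne z'$, then the set $\{z,z'\}$ falls under Case~2,
because its scale $r'<2h(z)$ satisfies $3\delta r'<h(z)$. So $H(S)$ joins $z$ to
$z'$ with length at most $2h(z)\le6\delta r$. Any two of the vertices $z'$ are
at distance at most $\ell(K)+6\delta r$ in $S$. By Lemma~\ref{lem:strips}(a), they
all lie on a subpath of $Q$ of at most this length. Altogether $X$ is connected
with length at most $\ell(K)+6(k+1)\delta r\le(1+\eps)\ell(K)$.
\end{proof}

The next lemma removes the bound on $|X|$. We recall its standard proof.

\begin{lemma}[Borchers and Du~\cite{BD97}]\label{lem:bd}
Let $X$ be a set of at least two vertices of a connected graph, and let
$q\ge1$ be an integer. There are sets $X_1,X_2,\ldots\subseteq X$ of size at
most $2^q$ that form a connected hypergraph on $X$ and satisfy
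$\sum_i\St(X_i)\le(1+1/q)\St(X)$.
\end{lemma}

\begin{proof}
Take a shortest tree $K$ for $X$. By duplicating vertices along edges of
length zero and suppressing vertices of degree two, view $K$ as a rooted tree
with leaf set $X$ in which every internal node has two children. From an
internal node $v$, let the path $R_v$ go to the left child and then through
right children to a leaf $t(v)$. For a leaf $v$, put $t(v)=v$. The paths $R_v$
are edge-disjoint. Hence, for some residue class of depths modulo $q$, the
paths starting at those depths have total length at most $\ell(K)/q$.

Cut $K$ at the internal nodes of those depths. Each piece has at most $2^q$
leaves; associate with it the set $\{t(v):v\text{ is a leaf of the piece}\}$.
This set is connected by the piece and the paths $R_v$ starting at its
leaves. Each node is a leaf of at most one piece, which gives the length
bound. By induction from the bottom, the sets of a piece and of all pieces
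below it form a connected hypergraph on the leaves of $K$ below its top node.
\end{proof}

\begin{lemma}\label{lem:span}
The graph $H_T$ is a $(1+\eps)^2$-banyan for $V(T)$ in $G$.
\end{lemma}

\begin{proof}
Let $\alpha=(1+\eps)^2$. By Lemma~\ref{lem:few} and Lemma~\ref{lem:bd} with
$q=\lceil1/\eps\rceil$, each $H(S_j)$ is an $\alpha$-banyan for $V(C_j)$ in $S_j$.

We show by downward induction that $H_j$ is an $\alpha$-banyan for $V(W_j)$ in
$G_j$. Let $X\subseteq V(W_j)$, and let $K$ be a shortest tree for $X$ in $G_j$.
If $j=m$, apply~\eqref{eq:chord} to the path in $K$ between the first and last
vertices of $X$ on $W_m$. If $j<m$, split $K$ into the components formed by its
edges in $S_j$ and those formed by its other edges, which lie in $G_{j+1}$.
Replace a component of the first kind by a shortest tree in $H(S_j)$ through
its vertices on $C_j$. Replace one of the second kind by a shortest tree in
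$H_{j+1}$ through its vertices on $W_{j+1}$. Components meet only on $Q_j$, and
we have $X\cap S_j\subseteq C_j$ and $X\cap G_{j+1}\subseteq W_{j+1}$. So the
replacement rule applies, and the length grows by a factor of at most
$\alpha$.

Finally, let $K$ be a shortest tree in $G$ for $X\subseteq V(T)$. Choose one
copy in $G_0$ of each edge of $K$. The components of the resulting forest
correspond to subtrees of $K$ that meet only in vertices of $M$. Replace each
component by a shortest tree in $H_0$ through its vertices on $W_0$, and glue
back. Since $X\subseteq V(M)$, the replacement rule gives
$\St_{H_T}(X)\le\alpha\,\ell(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spanner}]
Take the trees $T_i$ of Theorem~\ref{thm:break} and let $H=\bigcup_iH_{T_i}$,
where $H_{T_i}=T_i$ if $T_i$ has no edge. By Lemma~\ref{lem:short}, the length
bound holds with $f=c(\eps)(g+1)(4/\eps+2)$. In an optimal forest for $\DD_i$,
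replace each tree $K$ by a shortest tree in $H_{T_i}$ containing
$V(K)\cap V(T_i)$. By Lemma~\ref{lem:span} and Theorem~\ref{thm:break},
\[
\OPT_\DD(H)\le(1+\eps)^2\sum_i\OPT_{\DD_i}(G)\le(1+\eps)^3\,\OPT_\DD(G).\qedhere
\]
\end{proof}

\section{The PTAS for planar and bounded-genus Steiner forest}\label{sec:ptas}

The parts are assembled as in~\cite{Klein08,BHM}, using the following theorem.

\begin{theorem}[Demaine, Hajiaghayi and Mohar~\cite{DHM10}]\label{thm:dhm}
Fix $g$. Given a graph of Euler genus at most $g$ and an integer $\kappa\ge2$,
one can split its edges in polynomial time into $\kappa$ disjoint classes so
that the contraction of any single class leaves treewidth $O_g(\kappa)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps=\min(1,\bar\eps)/12$, and let $\OPT$ be the optimum of the input
instance. Let $L$ be the largest distance between the two vertices of a
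demand, so that $L\le\OPT\le n^2L$. If $L=0$, the edges of length zero form a
solution. Otherwise, delete the edges longer than $n^2L$, put $\mu=\eps L/n$, and
replace every remaining edge $e$ by a path of $\lfloor\ell(e)/\mu\rfloor+1$ unit
edges. The resulting graph $G$ has polynomial size and Euler genus at most
$g$. An optimal forest of the input has fewer than $n$ edges, so
\[
\mu\,\OPT_\DD(G)\le\OPT+n\mu\le(1+\eps)\,\OPT.
\]
Conversely, an inclusion-minimal solution in $G$ uses each of the new paths
entirely or not at all. It therefore gives a forest solving the input
instance, of at most $\mu$ times its own length.

Compute the spanner $H$ of Theorem~\ref{thm:spanner}, and apply
Theorem~\ref{thm:dhm} to $H$ with $\kappa=\lceil f(\eps,g)/\eps\rceil+1$. The
shortest class $E'$ has length at most $\eps\,\OPT_\DD(G)$, and $H/E'$ has bounded
treewidth. Contraction does not increase the optimum. So Theorem~\ref{thm:tw},
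proved below, finds a solution in $H/E'$ of length at most
$(1+\eps)^4\OPT_\DD(G)$. Adding $E'$ gives a solution in $G$ of length at most
$(1+\eps)^5\OPT_\DD(G)$. Make it inclusion-minimal. The corresponding forest in
the input graph has length at most $(1+\eps)^6\OPT\le(1+\bar\eps)\OPT$.
\end{proof}

\section{PTAS for graphs of bounded treewidth}\label{sec:tw}

It remains to prove Theorem~\ref{thm:tw}. We may assume that $G$ is simple.
Solutions are regarded as spanning subgraphs, so a component may be a single
vertex.

\subsection{Lists of balls}

A \emph{ball} is a set $\{v:\dist_G(z,v)\le r\}$ with $z\in V$ and $r\ge0$.
There are at most $n^2$ distinct balls. A \emph{list} of size $m$ is a sequence
of $m$ balls, each carrying a label from $V$. It gives every vertex that it
covers the label of the first ball containing that vertex. There are at most
$n^{3m}$ lists of size $m$, and a shorter list can be padded by repeating an
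entry. The following lemma holds in every graph.

\begin{lemma}\label{lem:merge}
Every spanning forest $F^*$ is contained in a subgraph $F'$ with
$\ell(F')\le(1+\eps)\ell(F^*)$ and the following property. If
$\lambda\colon V\to V$ is constant on each component of $F'$, then on the union
of any $b$ components of $F^*$ it agrees with a list of size at most
$b(1+2/\eps)$.
\end{lemma}

\begin{proof}
Call two components $K,K'$ of $F^*$ \emph{close} if
\[
\dist_G(K,K')\le\eps\min\{\ell(K),\ell(K')\}.
\]
This defines a graph whose nodes are the components of $F^*$. Choose a rooted
spanning tree in each connected part of that graph. Obtain $F'$ from $F^*$ by
joining every non-root $K$ to its parent along a shortest path, which costs at
most $\eps\,\ell(K)$. Then $\ell(F')\le(1+\eps)\ell(F^*)$, and any two close
components are connected in $F'$.

Each component $K$ is covered by at most $1+2/\eps$ balls of radius
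$\eps\,\ell(K)$ centered in $K$. To see this, follow a walk of length $2\ell(K)$
around $K$. Make its first vertex a center, and choose a new center whenever
the walk has gone more than $\eps\,\ell(K)$ since the previous one.

Given $b$ components, order them so that $\ell(K_1)\le\dots\le\ell(K_b)$. List
the balls of $K_1$, then those of $K_2$, and so on, labeling the balls of $K_i$
with the value of $\lambda$ on $K_i$. For $v\in K_j$, the first ball containing
$v$ belongs to some $K_i$ with $i\le j$. If $i<j$, then
$\dist_G(K_i,K_j)\le\eps\,\ell(K_i)$, so $K_i$ and $K_j$ are close. In either case
$v$ receives the label $\lambda(v)$.
\end{proof}

\subsection{Conforming solutions}

Give every vertex $v$ three variables: a \emph{label} $\lambda(v)\in V$, a
\emph{parent} $\pi(v)$ that is $v$ or a neighbor of $v$, and a \emph{depth}
$d(v)\in\{0,\dots,n-1\}$. An assignment of values is \emph{valid} if
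\begin{enumerate}
\item[(V1)] for every vertex $v$, if $\pi(v)=v$ then $\lambda(v)=v$;
\item[(V2)] for all adjacent $u,v$, if $\pi(v)=u$ then $\lambda(u)=\lambda(v)$ and
$d(u)<d(v)$;
\item[(V3)] for every demand $(s,t)$, $\lambda(s)=\lambda(t)$.
\end{enumerate}
Its \emph{cost} is the total length of the edges $v\pi(v)$ with $\pi(v)\ne v$. By
(V1) and (V2), following parents from $v$ leads to the vertex $\lambda(v)$. By
(V3), the parent edges therefore form a solution.

Fix a rooted tree decomposition with bags $B_i$ of size at most $w+1$. For each
demand $(s,t)$, consider the subtree of nodes whose bags contain $s$ and the
corresponding subtree for $t$. If they are disjoint, add $s$ to every bag on
the shortest path between them. Do this for all demands simultaneously, and
call the enlarged bags $B_i^+$. Every demand lies in an enlarged bag, and the
nodes whose enlarged bags contain a given vertex still form a subtree.
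Moreover, in any solution,
\begin{equation}\label{eq:meet}
\text{the component containing a vertex of $B_i^+$ meets $B_i$.}
\end{equation}
Indeed, suppose that $s$ was added to $B_i$ for the demand $(s,t)$. The nodes
whose original bags meet the component of $s$ and $t$ form a subtree. It
contains the two subtrees above, and hence the path between them.

Let $m=\lfloor(w+1)(1+2/\eps)\rfloor$. A valid assignment is \emph{conforming}
if, for every node $i$, the function $\lambda$ agrees on $B_i^+$ with some list
of size $m$.

\begin{lemma}\label{lem:dp}
A conforming assignment of minimum cost can be found in time $n^{O(w/\eps)}$.
\end{lemma}

\begin{proof}
A \emph{state} of node $i$ specifies $\pi$ and $d$ on $B_i$, and $\lambda$ on
$B_i^+$. It must satisfy every constraint that involves only these variables,
and its labels must agree with a list of size $m$. We can enumerate the at
most $n^{3m+2(w+1)}$ states of each node. The variables of any one constraint
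appear together at some node, and the nodes at which any one variable appears
form a subtree. Hence a conforming assignment is the same as a choice of one
state per node such that adjacent nodes agree on their common variables.

Assign each vertex $v$ to one node $i$ with $v\in B_i$. For a state $\sigma$ of
$i$, let $\ell_i(\sigma)$ be the total length of the parent edges of the vertices
assigned to $i$. Compute from the leaves upwards
\[
c_i(\sigma)=\ell_i(\sigma)+\sum_{j\text{ child of }i}
\min\{c_j(\tau):\tau\text{ is a state of $j$ that agrees with }\sigma\},
\]
where $\min\emptyset=\infty$. The least value at the root is the minimum cost,
and the minimizers give the assignment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
By Lemma~\ref{lem:dp}, it suffices to exhibit a conforming assignment of cost
at most $(1+\eps)\OPT_\DD(G)$. Apply Lemma~\ref{lem:merge} to an optimal forest
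$F^*$, and choose a rooted spanning tree in each component of $F'$. Let
$\lambda(v)$, $\pi(v)$ and $d(v)$ be the root, the parent and the depth of $v$ in
its tree, with each root being its own parent. This assignment is valid and
costs at most $\ell(F')\le(1+\eps)\OPT_\DD(G)$. By~\eqref{eq:meet}, each $B_i^+$
lies in the union of at most $w+1$ components of $F^*$. By
Lemma~\ref{lem:merge}, the assignment is conforming.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKR95} A.~Agrawal, P.~Klein and R.~Ravi. When trees collide: an
approximation algorithm for the generalized Steiner problem on networks.
\emph{SIAM J. Comput.} 24, 1995.

\bibitem{ABHK11} A.~Archer, M.~Bateni, M.~Hajiaghayi and H.~Karloff. Improved
approximation algorithms for prize-collecting Steiner tree and TSP.
\emph{SIAM J. Comput.} 40, 2011.

\bibitem{BG21} Y.~Bartal and L.-A.~Gottlieb. Near-linear time approximation
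schemes for Steiner tree and forest in low-dimensional spaces. \emph{STOC},
2021. arXiv:1904.03611.

\bibitem{BCEHKM11} M.~Bateni, C.~Chekuri, A.~Ene, M.~Hajiaghayi, N.~Korula and
D.~Marx. Prize-collecting Steiner problems on planar graphs. \emph{SODA}, 2011.

\bibitem{BHM} M.~Bateni, M.~Hajiaghayi and D.~Marx. Approximation schemes for
Steiner forest on planar graphs and graphs of bounded treewidth.
\emph{J. ACM} 58, 2011. arXiv:0911.5143.

\bibitem{Bod96} H.~L.~Bodlaender. A linear-time algorithm for finding
tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.

\bibitem{BD97} A.~Borchers and D.-Z.~Du. The $k$-Steiner ratio in graphs.
\emph{SIAM J. Comput.} 26, 1997.

\bibitem{BDT14} G.~Borradaile, E.~D.~Demaine and S.~Tazari. Polynomial-time
approximation schemes for subset-connectivity problems in bounded-genus
graphs. \emph{Algorithmica} 68, 2014. arXiv:0902.1043.

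\bibitem{BKM09} G.~Borradaile, P.~Klein and C.~Mathieu. An $O(n\log n)$
approximation scheme for Steiner tree in planar graphs.
\emph{ACM Trans. Algorithms} 5, 2009.

\bibitem{CRW04} F.~A.~Chudak, T.~Roughgarden and D.~P.~Williamson. Approximate
$k$-MSTs and $k$-Steiner trees via the primal-dual method and Lagrangean
relaxation. \emph{Math. Program.} 100, 2004.

\bibitem{DHM10} E.~D.~Demaine, M.~Hajiaghayi and B.~Mohar. Approximation
algorithms via contraction decomposition. \emph{Combinatorica} 30, 2010.

\bibitem{DW71} S.~E.~Dreyfus and R.~A.~Wagner. The Steiner problem in graphs.
\emph{Networks} 1, 1971.

\bibitem{EKM12} D.~Eisenstat, P.~Klein and C.~Mathieu. An efficient
polynomial-time approximation scheme for Steiner forest in planar graphs.
\emph{SODA}, 2012. arXiv:1110.1320.

\bibitem{Epp03} D.~Eppstein. Dynamic generators of topologically embedded
graphs. \emph{SODA}, 2003.

\bibitem{FL24} A.~E.~Feldmann and M.~Lampis. Parameterized algorithms for
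Steiner forest in bounded width graphs. arXiv:2402.09835, 2024.

\bibitem{GW95} M.~X.~Goemans and D.~P.~Williamson. A general approximation
technique for constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.

\bibitem{KM26} S.~Kisfaludi-Bak and D.~Marx. Approximation schemes for subset
TSP and Steiner tree on geometric intersection graphs. arXiv:2603.26397, 2026.

\bibitem{Klein06} P.~N.~Klein. A subset spanner for planar graphs, with
application to subset TSP. \emph{STOC}, 2006.

\bibitem{Klein08} P.~N.~Klein. A linear-time approximation scheme for TSP in
undirected planar graphs with edge-weights. \emph{SIAM J. Comput.} 37, 2008.

\bibitem{Le26} H.~Le. Planar graphs embed into graphs with treewidth
$O(\log n/\eps)$. arXiv:2611.31072, 2026.

\bibitem{Moh99} B.~Mohar. A linear time algorithm for embedding graphs in an
arbitrary surface. \emph{SIAM J. Discrete Math.} 12, 1999.

\bibitem{PPSL} M.~Pilipczuk, M.~Pilipczuk, P.~Sankowski and E.~J.~van Leeuwen.
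Network sparsification for Steiner problems on planar and bounded-genus
graphs. arXiv:1306.6593, 2013.

\bibitem{RS98} S.~B.~Rao and W.~D.~Smith. Approximating geometrical graphs via
``spanners'' and ``banyans''. \emph{STOC}, 1998.

\end{thebibliography}
\end{document}
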